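\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\frakg}{\mathfrak{g}}
\newcommand{\frakk}{\mathfrak{k}}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\calV}{\mathcal{V}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\upO}{\mathrm{O}}
\newcommand{\upU}{\mathrm{U}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
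\newtheorem{thmalph}{Theorem}
\renewcommand{\thethmalph}{\Alph{thmalph}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[A short classification of symmetry breaking operators]{A short classification of symmetry breaking operators for rank one orthogonal and unitary groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Frahm--{\O}rsted classification of intertwining operators between the Harish-Chandra modules of spherical principal series, and between their composition factors, for the pairs $(\upO(1,n),\upO(1,n-1))$ and $(\upU(1,n),\upU(1,n-1))$. Both pairs are treated at once. Filtering by the order of vanishing along an equator gives an exact sequence which bounds all multiplicities, and in a basis adapted to this filtration the operators are given by a single product formula. Automatic continuity is proved independently of the multiplicity formulas and without analytic continuation. For unitary groups the original statements need two corrections, one of which is already implicit in work of Frahm--Weiske.
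\end{abstract}

\maketitle

\section{Introduction}

The restriction of an infinite-dimensional representation of a reductive group $G$ to a non-compact subgroup $G'$ is rarely a direct sum of irreducibles. One therefore studies it through its intertwining operators into representations of $G'$, known as symmetry breaking operators. Spherical principal series of rank one groups are the basic example in which all of these operators have been found.

The existing classifications are long. The purpose of this paper is to derive the result from one elementary observation: up to a finite sum of principal series of $G'$, the relevant part of a spherical principal series of $G$ is generated under $\frakg'$ by a single spherical vector.

\subsection{Symmetry breaking operators}
Let $(G,G')$ be $(\upO(1,n),\upO(1,n-1))$ with $n\geq3$, or $(\upU(1,n),\upU(1,n-1))$ with $n\geq2$. Kobayashi--Speh~\cite{KS15} classified the continuous symmetry breaking operators between spherical principal series of the orthogonal groups by analysing their distribution kernels. Frahm--Weiske~\cite{FW20} extended that analysis to the remaining rank one groups.

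Frahm--{\O}rsted~\cite{FO19} solved the corresponding problem for Harish-Chandra modules, where no continuity is assumed. Using the spectrum generating operators of \cite{BOO96}, they obtained recurrences on the lattice of $K$-types and propagated solutions through this lattice, separately for the two pairs. They then compared the solutions with the meromorphic family of integral operators from \cite{MOO16} and concluded that all of them are continuous, as predicted by Kobayashi~\cite[Remark~10.2~(4)]{Kob14}. Recently Januszewski~\cite{Jan26} obtained multiplicity bounds and continuity results for cohomologically induced modules of more general pairs.

\subsection{Symmetry breaking of principal series}
Put $\FF=\RR$ in the orthogonal case, $\FF=\CC$ in the unitary case, and
$$ d=\dim_\RR\FF,\qquad \eps=2/d,\qquad \kappa=n+d-3,\qquad \chi(s)=s(s-\kappa). $$
Let $I(s)$ and $J(\sigma)$ be the Harish-Chandra modules of the spherical principal series $\pi_r$ of $G$ and $\tau_{r'}$ of $G'$ in the notation of \cite{FO19}, where
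$$ s=(r+\rho)/d,\qquad \sigma=(r'+\rho')/d. $$
Here $(\rho,\rho')=(\frac{n-1}2,\frac{n-2}2)$ for $\FF=\RR$ and $(\rho,\rho')=(n,n-1)$ for $\FF=\CC$. We write $\Hom$ for $\Hom_{(\frakg',K')}$ and $m(\calV,\calW)=\dim\Hom(\calV,\calW)$, and we define
$$ L=\{(-i,-j):i,j\in\NN,\ i-j\in\eps\NN\},\qquad L^*=\{(-i,\kappa+j):i,j\in\NN,\ i-j\in\eps\NN\}. $$
In the parameters $(r,r')$ the set $L$ is the one called $L_{\rm even}$ resp.\ $L$ in \cite{FO19}.

\begin{thmalph}[see Section~\ref{sec:PS}]\label{thm:A}
For all $s,\sigma\in\CC$,
$$ m(I(s),J(\sigma))=\begin{cases}2&\text{if $(s,\sigma)\in L$,}\\3&\text{if $(s,\sigma)\in L^*$ and $G'=\upU(1,1)$,}\\1&\text{otherwise.}\end{cases} $$
\end{thmalph}

For $i\in\NN$ the module $I(-i)$ has a finite-dimensional submodule $\calF(i)$, an irreducible quotient $\calT(i)$ and, if $\FF=\CC$, two more composition factors $\calT_\pm(i)$. The analogous factors of $J(-j)$ carry a prime.

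\begin{thmalph}[see Section~\ref{sec:CF}]\label{thm:B}
Let $\calV$ and $\calW$ be composition factors of $I(-i)$ and $J(-j)$. Then $m(\calV,\calW)=1$ in the following cases, and $m(\calV,\calW)=0$ in all others:
\begin{enumerate}
\item $i-j\in\eps\NN$ and $(\calV,\calW)$ is $(\calF(i),\calF'(j))$, $(\calT_\pm(i),\calT'_\pm(j))$ or $(\calT(i),\calT'(j))$;
\item $(\calV,\calW)=(\calT(i),\calF'(j))$, where for $\FF=\RR$ we require $i-j\notin2\NN$.
\end{enumerate}
\end{thmalph}

Formula \eqref{eq:product} below defines a family $T^{(1)}\in\Hom(I(s),J(\sigma))$ which is holomorphic on $\CC^2$ and maps $1$ to $\Gamma(s)^{-d}$. As in \cite{FO19} we renormalize it along two families of lines:
\begin{equation}\label{eq:renorm}
T^{(2)}=\Gamma\big(\tfrac{s-\sigma}{\eps}\big)T^{(1)}\quad\text{for }\sigma\in-\NN,\qquad T^{(3)}=\Gamma(\sigma)^d\,T^{(1)}\quad\text{for }\sigma-s\in\eps\NN.
\end{equation}

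\begin{thmalph}[see Sections~\ref{sec:formula} and \ref{sec:mult}]\label{thm:C}
The families $T^{(2)}$ and $T^{(3)}$ are holomorphic along these lines. A basis of $\Hom(I(s),J(\sigma))$ is given by $T^{(1)}$ if the multiplicity is one, and by $T^{(2)},T^{(3)}$ if $(s,\sigma)\in L$. Every intertwining operator in Theorem~\ref{thm:B} is induced by a multiple of $T^{(1)}$, $T^{(2)}$ or $T^{(3)}$ at $(-i,-j)$.
\end{thmalph}

A basis in the case of multiplicity three is found in the course of the proof.

\begin{thmalph}[see Section~\ref{sec:AC}]\label{thm:D}
Let $\calV$ and $\calW$ be arbitrary subquotients of $I(s)$ and $J(\sigma)$. Every element of $\Hom(\calV,\calW)$ extends to a continuous $G'$-intertwining operator between the Casselman--Wallach completions.
\end{thmalph}

Theorems~\ref{thm:A}--\ref{thm:D} are Theorems B--E of \cite{FO19} (we refer to the arXiv version throughout), with two necessary changes.
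\begin{itemize}
\item The multiplicity three for $G'=\upU(1,1)$ is missing in \cite{FO19}. For continuous operators it was found in \cite[Theorem~A]{FW20}.
\item For $\FF=\CC$ and $j\leq i$, the table in \cite[Theorem~C~(2)]{FO19} has $m(\calT(i),\calF'(j))=0$. The correct value is $1$; Remark~\ref{rem:example} gives an example that can be checked by hand.
\end{itemize}
The general recurrence \cite[Theorem~A]{FO19}, which is the tool of that paper, is neither needed nor reproved here.

\subsection{Method}
Let $u=|z_n|^2$ on the unit sphere of $\FF^n$. We replace the decomposition into $K$-types by the decomposition into the spaces $u^b\calH^l$, where $\calH^l$ consists of harmonic polynomials in the first $n-1$ variables. Multiplication by $u$ is $G'$-equivariant up to a shift of $s$. This gives the exact sequence \eqref{eq:key}, which replaces the propagation arguments of \cite{FO19}. In the same basis the hypergeometric sums of \cite{FO19} become products, and checking them takes one quadratic identity. Continuity comes from an absolutely convergent integral.

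Several ingredients are borrowed. Encoding an operator by scalars on $K'$-types is the idea of \cite{FO19}, and computing on the light cone follows Howe--Tan~\cite{HT93}. Filtrations by normal derivatives go back to Bruhat and appear in branching problems for instance in \cite{OV04}. Multiplication by the last coordinate is used as a shift operator by Clerc~\cite{Cle17}. Integration over an open orbit is a standard source of intertwining operators.

Theorem~\ref{thm:A} uses only spherical harmonics and the eigenvalue of the Casimir element. For subquotients we quote the classical composition series (Fact~\ref{fact:CS}), and for Theorem~\ref{thm:D} the Casselman--Wallach theorem (Fact~\ref{fact:CW}). Both are already needed to state the results.

\subsection{Structure of the paper}
Section~\ref{sec:prelim} sets up the representations. Section~\ref{sec:compact} contains the exact sequence and the product formula. Multiplicities are computed in Section~\ref{sec:mult}, and continuity is proved in Section~\ref{sec:AC}.

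\medskip
\noindent\textbf{Notation.} $\NN=\{0,1,2,\ldots\}$ and $(x)_p=x(x+1)\cdots(x+p-1)$.

\section{Preliminaries}\label{sec:prelim}

This section collects standard material in a notation that covers both fields.

\subsection{Principal series representations}
The group $G=\upU(1,n;\FF)$ acts on the cone
$$ \Xi=\{x\in\FF^{n+1}\setminus\{0\}:|x_0|^2=|x_1|^2+\cdots+|x_n|^2\}, $$
and $G'=\upU(1,n-1;\FF)$ is the subgroup fixing the last basis vector. The spherical principal series of $G$ is the left regular representation on
$$ I^\infty(s)=\{f\in C^\infty(\Xi):f(tx)=|t|^{-ds}f(x)\text{ for all }t\in\FF^\times\}. $$
Setting $x_0=1$ identifies this space with the smooth functions on the unit sphere $S\subseteq\FF^n$. The subspace $I(s)$ of vectors finite under $K=\upU(1;\FF)\times\upU(n;\FF)$ consists of the restrictions of polynomials. We write points of $S$ as $(z,z_n)$ with $z\in\FF^{n-1}$.

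In the same way $J(\sigma)$ is realized on the polynomial functions on the equator $S'=\{z_n=0\}$. The Casimir element of $\frakg'$ acts on $J(\sigma)$ by $r'^2-\rho'^2=d^2\chi(\sigma)$.

We have $K'=K\cap G'=Z\times\upU(n-1;\FF)$, where $Z=\{\diag(t,\ldots,t,1):|t|=1\}$ is central in $G'$ and acts trivially on $J(\sigma)$. Averaging over $Z$ therefore gives
\begin{equation}\label{eq:Z}
\Hom(\calV,\calW)=\Hom(\calV^Z,\calW)
\end{equation}
for all subquotients $\calV$ of $I(s)$ and $\calW$ of $J(\sigma)$.

\subsection{$K'$-types}
The degree of a homogeneous polynomial is recorded as $l=(l_1,\ldots,l_d)\in\NN^d$. For $\FF=\CC$ this is the bidegree in $(z,\bar z)$, and for $\FF=\RR$ it is the ordinary degree. In both cases $l_1$ is the degree in $z$ and $l_d$ the degree in $\bar z$. Let $e_1,\ldots,e_d$ be the standard basis of $\NN^d$.

Let $\calH^l$ be the space of harmonic polynomials of degree $l$ on $\FF^{n-1}$, and $\Lambda=\{l:\calH^l\neq0\}$. Then $\Lambda=\NN^d$, except for $G'=\upU(1,1)$, where $\Lambda=\{l:l_1l_2=0\}$. The $\calH^l$, $l\in\Lambda$, are irreducible and pairwise inequivalent under $\upU(n-1;\FF)$. The space of polynomials on $\FF^{n-1}$ is $\bigoplus_{l,b}|z|^{2b}\calH^l$, and $J(\sigma)=\bigoplus_l\calH^l$.

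For $h\in\calH^l$, $1\leq a\leq n-1$ and $\partial_a=\partial/\partial z_a$, applying the Laplacian shows that
\begin{equation}\label{eq:harm}
\bar z_ah=h^++|z|^2h^-,\qquad h^+\in\calH^{l+e_d},\qquad h^-=\frac{\partial_ah}{l_1+l_d+\kappa-1}\in\calH^{l-e_1},
\end{equation}
with $h^-=0$ if $l_1=0$. As $a$ and $h$ vary, the $h^+$ span $\calH^{l+e_d}$, and the $h^-$ are not all zero if $l\in\Lambda$ and $l_1>0$.

\subsection{Composition factors}
For $i\in\NN$ and $1\leq\iota\leq d$ let $I_\iota\subseteq I(-i)$ consist of the restrictions of polynomials whose $\iota$-th degree is at most $i$.

\begin{fact}[\cite{JW77,HT93}]\label{fact:CS}
The module $I(s)$ is reducible only for $s=-i$ and $s=2\rho/d+i$, $i\in\NN$. The $I_\iota$ are submodules of $I(-i)$, and the composition factors of $I(-i)$ are
$$ \calF(i)=\textstyle\bigcap_\iota I_\iota,\qquad \calT(i)=I(-i)/\sum_\iota I_\iota, $$
and, for $\FF=\CC$, also $\calT_+(i)=I_2/\calF(i)$ and $\calT_-(i)=I_1/\calF(i)$. The module $I(2\rho/d+i)$ has the same composition factors. The factor $\calT(i)$ is the only irreducible quotient of $I(-i)$ and the only irreducible submodule of $I(2\rho/d+i)$.
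\end{fact}

The composition factors of $J(-j)$ are described in the same way, except that $\calT'(j)=0$ for $G'=\upU(1,1)$. Their sets of $K'$-types show that they are pairwise inequivalent, also for varying $j$, and that only the $\calF'(j)$ have $K'$-fixed vectors.

\section{The compact picture}\label{sec:compact}

We first describe $I(s)^Z$ as a $(\frakg',K')$-module and then write down a family of intertwining operators.

\subsection{Restriction to the equator}
The group $Z$ acts on $S$ by rotating $z_n$, and on $S$ we have
$$ u:=|z_n|^2=1-|z|^2. $$
Hence $P(s):=I(s)^Z$ is the space $P$ of all polynomials on $\FF^{n-1}$, and
$$ P=\bigoplus_{l\in\Lambda,\,b\in\NN}u^b\calH^l. $$
Put $s_b=s+\eps b$. The function $|x_n|^2$ on $\Xi$ is $G'$-invariant and homogeneous of degree $2=d\eps$. So multiplication by $u$ and restriction to $S'$ form an exact sequence of $(\frakg',K')$-modules
\begin{equation}\label{eq:ses}
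0\longrightarrow P(s_1)\stackrel{u}{\longrightarrow}P(s)\longrightarrow J(s)\longrightarrow0.
\end{equation}
Thus $P(s)$ is filtered by the submodules $u^bP\cong P(s_b)$, with successive quotients $J(s_b)$.

In the Cartan decomposition $\frakg'=\frakk'\oplus\fraks'$, the space $\fraks'_\CC$ acts through the vector fields $X_a=x_0\partial_{x_a}+\bar x_a\partial_{\bar x_0}$, $1\leq a\leq n-1$, and their conjugates $\bar X_a$. (For $\FF=\RR$ the bars have no effect.) An element $f\in P(s)$ is the function $|x_0|^{-ds}f(x_1/x_0,\ldots,x_{n-1}/x_0)$ on $\Xi$. For $f$ homogeneous of degree $l$ this gives
\begin{equation}\label{eq:action}
X_af=\partial_af-(s+l_d)\bar z_af,\qquad \bar X_af=\bar\partial_af-(s+l_1)z_af.
\end{equation}

\begin{lemma}\label{lem:key}
Let $k\in\NN$ be minimal with $s_k\notin-\NN$.
\begin{enumerate}
\item For $b\geq k$ the submodule $u^bP\subseteq P(s)$ is generated by $u^b$.
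\item $P(s)/u^kP\cong\bigoplus_{b<k}J(s_b)$.
\end{enumerate}
Consequently, for every $(\frakg',K')$-module $\calW$ there is an exact sequence
\begin{equation}\label{eq:key}
0\longrightarrow\bigoplus_{b<k}\Hom(J(s_b),\calW)\longrightarrow\Hom(P(s),\calW)\xrightarrow{\ T\mapsto T(u^k)\ }\calW^{K'}.
\end{equation}
\end{lemma}

\begin{proof}
If $s\notin-\NN$, the coefficients $s+l_\iota$ in \eqref{eq:action} never vanish, so by induction on the degree $1$ generates $P(s)$. Applied to $P(s_b)\cong u^bP$ this gives (1). The function $\chi$ is injective on $-\NN$, so the subquotients $J(s_b)$, $b<k$, have distinct Casimir eigenvalues. This gives (2).
\end{proof}

The letter $k$ keeps this meaning from now on.

\subsection{Scalar identities}
By Schur's Lemma, the $K'$-maps $T:P(s)\to J(\sigma)$ are given by
$$ T(u^bh)=t_{l,b}\,h,\qquad h\in\calH^l, $$
with arbitrary scalars $t_{l,b}$. An \emph{edge} is a pair $l$, $l^+=l+e_\iota$ of elements of $\Lambda$. To an edge we attach two numbers: $p=l_\iota$, and $q$, which is $p+1$ for $\FF=\RR$ and the other entry of $l$ for $\FF=\CC$.

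\begin{lemma}\label{lem:relations}
The map $T$ is intertwining if and only if for all edges and all $b\in\NN$
\begin{align}
(s_b+p)\,t_{l^+,b}&=(\sigma+p)\,t_{l,b},\label{eq:up}\\
(\kappa+p-s_b)\,t_{l,b}+(s_b+q)\,t_{l,b+1}&=(\kappa+p-\sigma)\,t_{l^+,b}.\label{eq:down}
\end{align}
\end{lemma}

\begin{proof}
Insert \eqref{eq:harm} and $|z|^2=1-u$ into \eqref{eq:action}, and use $u^bP\cong P(s_b)$. For $h\in\calH^l$ this gives
\begin{align*}
X_a(u^bh)&=-(s_b+l_d)\,u^bh^++(\kappa+l_1-1-s_b)\,u^bh^-+(s_b+l_d)\,u^{b+1}h^-&&\text{in }P(s),\\
X_ah&=-(\sigma+l_d)\,h^++(\kappa+l_1-1-\sigma)\,h^-&&\text{in }J(\sigma).
\end{align*}
The formulas for $\bar X_a$ are the same with the indices $1$ and $d$ exchanged. Now compare the two sides of $TX_a=X_aT$ and of $T\bar X_a=\bar X_aT$. The coefficients of $h^+$ give \eqref{eq:up} for the edges starting at $l$, and those of $h^-$ give \eqref{eq:down} for the edges ending at $l$.
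\end{proof}

\subsection{Explicit formula for the intertwining operators}\label{sec:formula}

\begin{proposition}\label{prop:formula}
For all $(s,\sigma)\in\CC^2$ the entire functions
\begin{equation}\label{eq:product}
t^{(1)}_{l,b}(s,\sigma)=\prod_{c=0}^{b-1}\big(\chi(s_c)-\chi(\sigma)\big)\cdot\prod_{\iota=1}^d\frac{(\sigma)_{l_\iota}}{\Gamma(s_b+l_\iota)}
\end{equation}
define an operator $T^{(1)}(s,\sigma)\in\Hom(P(s),J(\sigma))$.
\end{proposition}

\begin{proof}
It suffices to check the relations for generic $(s,\sigma)$. There we have
$$ \frac{t^{(1)}_{l^+,b}}{t^{(1)}_{l,b}}=\frac{\sigma+p}{s_b+p},\qquad \frac{t^{(1)}_{l,b+1}}{t^{(1)}_{l,b}}=\frac{\chi(s_b)-\chi(\sigma)}{(s_b+p)(s_b+q)}. $$
The first identity is \eqref{eq:up}. Relation \eqref{eq:down} becomes
$$ (\kappa+p-s_b)(s_b+p)+\chi(s_b)=(\kappa+p-\sigma)(\sigma+p)+\chi(\sigma), $$
and both sides equal $p(\kappa+p)$.
\end{proof}

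By continuity, every holomorphic renormalization of $T^{(1)}$ along a line is again intertwining.

\begin{corollary}\label{cor:renorm}
The families \eqref{eq:renorm} are holomorphic along their lines. Let $(s,\sigma)=(-i,-j)\in L$ and write $i-j=\eps N$, so that $N<k$. At this point
\begin{enumerate}
\item $T^{(1)}=0$;
\item $T^{(2)}$ is a non-zero multiple of $\partial_sT^{(1)}$, and $T^{(2)}(u^k)\neq0$;
\item $T^{(3)}(u^k)=0$, and $t^{(3)}_{l,N}\neq0$ for all $l$.
\end{enumerate}
\end{corollary}

\begin{proof}
In \eqref{eq:product} the factor with $c=N$ vanishes if $b>N$, and $(\sigma)_{l_\iota}$ vanishes if $l_\iota>j$. In all other cases $s_b+l_\iota\in-\NN$. This proves (1).

On the line $\sigma=-j$, the poles of $\Gamma(\frac{s-\sigma}\eps)$ are simple and lie in $L$. So $T^{(2)}$ is holomorphic, and on $L$ it is a non-zero multiple of $\partial_sT^{(1)}$. In
\begin{equation}\label{eq:t0k}
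t^{(1)}_{0,k}=\Gamma(s_k)^{-d}\prod_{c<k}\big(\chi(s_c)-\chi(\sigma)\big)
\end{equation}
only the factor with $c=N$ vanishes at our point. Its zero in $s$ is simple because $\chi'(-j)\neq0$. This proves (2).

On the line $\sigma=s_N$ we have $t^{(3)}_{l,b}=0$ for $b>N$, and
\begin{equation}\label{eq:t3}
t^{(3)}_{l,b}=\prod_{c<b}\big(\chi(s_c)-\chi(s_N)\big)\cdot\prod_{\iota=1}^d(s_b+l_\iota)_{\eps(N-b)}\qquad\text{for }b\leq N.
\end{equation}
This is a polynomial in $s$. For $b=N$ and $s=-i$ it is non-zero, which proves (3).
\end{proof}

\begin{remark}
The spectral functions of \cite{FO19} can be read off from \eqref{eq:product}. For $h\in\calH^l$ and $\nu\in\NN$, the element of the $K$-type of degree $l+\eps\nu(1,\ldots,1)$ that is $K'$-isotypic and restricts to $h$ on $S'$ is given by a Gegenbauer resp.\ Jacobi polynomial, namely $h\cdot{}_2F_1(-\nu,\nu+|l|+\frac{dn}2-1;\frac d2;u)$ with $|l|=\sum_\iota l_\iota$. The operator $T^{(1)}$ maps it to $h$ times
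$$ \sum_{b=0}^\nu\frac{(-\nu)_b\,(\nu+|l|+\frac{dn}2-1)_b}{(\frac d2)_b\,b!}\;t^{(1)}_{l,b}. $$
Up to the normalizing factor $\Gamma(s)^{-d}$ these are the sums in \cite[Propositions~4.6 and 5.6]{FO19}, except that the factor $2^k$ in the latter should be deleted.
\end{remark}

\section{Multiplicities}\label{sec:mult}

We now prove Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C}. By \eqref{eq:Z} we may replace $I(s)$ by $P(s)$.

\subsection{Principal series}\label{sec:PS}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
We apply \eqref{eq:key} to $\calW=J(\sigma)$, for which $\dim\calW^{K'}=1$.

\smallskip
\textbf{Step 1: $(s,\sigma)\notin L\cup L^*$.} This condition says precisely that $\chi(s_b)\neq\chi(\sigma)$ for all $b<k$. So the first term of \eqref{eq:key} vanishes, and the multiplicity is at most one. It equals one because $T^{(1)}(u^k)\neq0$ by \eqref{eq:t0k}.

\smallskip
In the remaining cases $s=-i$, $\sigma\in\{-j,\kappa+j\}$ and $s_N=-j$ for some $N<k$. The first term of \eqref{eq:key} is then $\Hom(J(-j),J(\sigma))$. By \eqref{eq:ses} and Lemma~\ref{lem:relations}, this is the space of sequences $(t_l)_{l\in\Lambda}$ such that on all edges
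\begin{equation}\label{eq:JJ}
(p-j)\,t_{l^+}=(\sigma+p)\,t_l,\qquad(\kappa+p+j)\,t_l=(\kappa+p-\sigma)\,t_{l^+}.
\end{equation}

\smallskip
\textbf{Step 2: $(s,\sigma)\in L$.} For $\sigma=-j$ the solutions of \eqref{eq:JJ} are constant, so the multiplicity is at most two. The operators $T^{(2)}$ and $T^{(3)}$ are linearly independent by Corollary~\ref{cor:renorm}.

\smallskip
\textbf{Step 3: $(s,\sigma)\in L^*$ and $G'\neq\upU(1,1)$.} Both equations in \eqref{eq:JJ} now read
\begin{equation}\label{eq:KS}
(\kappa+j+p)\,t_l=(p-j)\,t_{l^+}.
\end{equation}
Thus $t_l$ is determined by $t_{l'}$ whenever $l'\geq l$ componentwise. Any two elements of $\Lambda=\NN^d$ have a common upper bound, so the space of solutions has dimension at most one.

We claim that $T(u^k)=0$ for every $T\in\Hom(P(s),J(\sigma))$. Take an edge with $l^+=(j+1,\ldots,j+1)$, so that $p=j$ and $q=j+1$. For $b=N$ the relations \eqref{eq:up} and \eqref{eq:down} are
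$$ 0=(\kappa+2j)\,t_{l,N},\qquad(\kappa+2j)\,t_{l,N}+t_{l,N+1}=0, $$
and hence $t_{l,N+1}=0$. On the other hand $(s_{N+1},\sigma)\notin L\cup L^*$, so by Step~1 the operator $f\mapsto T(u^{N+1}f)$ is a multiple of $T^{(1)}(s_{N+1},\sigma)$. The latter is non-zero on $\calH^l$, because $\sigma>0$ and $s_{N+1}+l_\iota>0$ for all $\iota$. Therefore $T$ vanishes on $u^{N+1}P$, which contains $u^k$. This proves the claim.

By \eqref{eq:key} the multiplicity is at most one. It equals one because $t^{(1)}_{l,0}(s,\sigma)\neq0$ for $l=(i+1,\ldots,i+1)$.

\smallskip
\textbf{Step 4: $(s,\sigma)\in L^*$ and $G'=\upU(1,1)$.} Here $\Lambda$ is the union of two half-axes. By \eqref{eq:KS}, $t_l=0$ for $l_1+l_2\leq j$, while $t_{(j+1,0)}$ and $t_{(0,j+1)}$ are free and determine the rest. So the first term of \eqref{eq:key} has dimension two.

Moreover $T^{(1)}(s,\sigma)=0$. Indeed, for $b>N$ the factor with $c=N$ in \eqref{eq:product} vanishes, and for $b\leq N$ the factor $1/\Gamma(s_b)$ occurs and vanishes. Hence $\partial_sT^{(1)}$ is intertwining at $(s,\sigma)$. It is non-zero on $u^k$, since \eqref{eq:t0k} again has a simple zero. So the multiplicity is three.
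\end{proof}

This also proves the statement about bases in Theorem~\ref{thm:C}.

\subsection{Composition factors}\label{sec:CF}
Let $s=-i$. Averaging over $Z$ and substituting $|z_n|^2=1-|z|^2$ do not raise degrees. Hence $I_\iota^Z$ consists of the polynomials on $\FF^{n-1}$ of $\iota$-th degree at most $i$, that is,
\begin{equation}\label{eq:Iiota}
I_\iota^Z=\bigoplus_{l_\iota\leq i-\eps b}u^b\calH^l.
\end{equation}
This space meets $u^kP$ trivially. For $b<k$ and $j=i-\eps b$, its part in $u^bP/u^{b+1}P\cong J(-j)$ is the corresponding submodule $J_\iota=\bigoplus_{l_\iota\leq j}\calH^l$. The Casimir element separates the different $j$, and we obtain
\begin{equation}\label{eq:branch}
\calF(i)^Z\cong\bigoplus_j\calF'(j),\qquad \calT_\pm(i)^Z\cong\bigoplus_j\calT'_\pm(j),\qquad \calT(i)^Z/u^kP\cong\bigoplus_j\calT'(j),
\end{equation}
where the sums run over all $j\in\NN$ with $i-j\in\eps\NN$.

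\begin{proof}[Proof of Theorem~\ref{thm:B} and of the last assertion of Theorem~\ref{thm:C}]
If $\calW^{K'}=0$, then every operator $\calT(i)^Z\to\calW$ vanishes on $u^kP$ by Lemma~\ref{lem:key}. So \eqref{eq:branch} gives all multiplicities except $m(\calT(i),\calF'(j))$.

The operators found in this way are induced by $T^{(3)}(-i,-j)$. Indeed, \eqref{eq:t3} vanishes when $j<l_\iota\leq i-\eps b$, so $T^{(3)}$ maps $I_\iota^Z$ into $J_\iota$. The induced maps between corresponding composition factors are non-zero, because $t^{(3)}_{l,N}\neq0$ for all $l$.

It remains to treat $(\calT(i),\calF'(j))$. By \eqref{eq:Iiota}, $\Hom(\calT(i),\calF'(j))$ is the space of all $T\in\Hom(P(-i),J(-j))$ such that
\begin{enumerate}
\item[(a)] $t_{l,b}=0$ if $l_\iota>j$ for some $\iota$, and
\item[(b)] $t_{l,b}=0$ if $l_\iota\leq i-\eps b$ for some $\iota$.
\end{enumerate}
If $(-i,-j)\notin L$, then $T^{(1)}$ spans $\Hom(P(-i),J(-j))$ and satisfies both conditions by \eqref{eq:product}. The multiplicity is one.

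Let $(-i,-j)\in L$. Then $T^{(2)}$ satisfies (a), whereas $T^{(3)}$ does not. So the multiplicity is one if $T^{(2)}$ satisfies (b), and zero otherwise.

For $\FF=\RR$ the zero of $t^{(1)}_{0,0}=1/\Gamma(s)$ at $s=-i$ is simple. Hence $t^{(2)}_{0,0}\neq0$, and (b) fails.

For $\FF=\CC$ let $(l,b)$ be as in (b); by (a) we may assume $l_1,l_2\leq j$. If $b\leq N$, both reciprocal gamma factors in \eqref{eq:product} vanish at $s=-i$. If $b>N$, at least one of them vanishes, and so does the factor with $c=N$. In either case $t^{(1)}_{l,b}(s,-j)$ vanishes to at least second order at $s=-i$. Hence $t^{(2)}_{l,b}=0$, and (b) holds.
\end{proof}

\begin{remark}\label{rem:example}
Let $\FF=\CC$ and $s=\sigma=0$. Put $t_{0,b}=(1-\kappa)_{b-1}/(b-1)!$ for $b\geq1$, and let all other $t_{l,b}$ be zero. Relation \eqref{eq:up} is trivially satisfied, and \eqref{eq:down} reduces to $(\kappa-b)t_{0,b}+b\,t_{0,b+1}=0$, which holds. The resulting invariant functional kills the holomorphic and the antiholomorphic polynomials, but not $u$. So $m(\calT(0),\calF'(0))\neq0$ for every $n\geq2$.
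\end{remark}

\section{Automatic continuity}\label{sec:AC}

We call a smooth Fr\'echet representation of moderate growth an \emph{SF-representation}. This class is stable under passing to closed invariant subspaces, to quotients by them, and to restrictions from $G$ to $G'$.

\begin{fact}[Casselman--Wallach; {\cite{Cas89}, \cite[Chapter~11]{Wal92}}]\label{fact:CW}
Every Harish-Chandra module $\calW$ is the module of $K'$-finite vectors of a unique SF-representation $\calW^\infty$ of $G'$. Every morphism of Harish-Chandra modules extends to a continuous intertwining operator between these completions. The same holds for $G$.
\end{fact}

The next lemma says that continuity need only be checked on a subspace which is large in the sense that the quotient has finite length.

\begin{lemma}\label{lem:ext}
Let $E$ be an SF-representation of $G'$, let $V\subseteq E$ be a dense $(\frakg',K')$-submodule, and let $T\in\Hom(V,\calW)$ with $\calW$ a Harish-Chandra module. Suppose that there are
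\begin{itemize}
\item a closed invariant subspace $E_0\subseteq E$ such that $V/(V\cap E_0)$ is a Harish-Chandra module, and
\item a continuous $G'$-map $R$ from $E_0$ to some Fr\'echet globalization of $\calW$ which agrees with $T$ on $V\cap E_0$.
\end{itemize}
Then $T$ extends to a continuous $G'$-map $E\to\calW^\infty$.
\end{lemma}

\begin{proof}
Let $E_1=\ker R$ and $Q=V/(V\cap E_1)$. Since $(V\cap E_0)/(V\cap E_1)$ embeds into $\calW$, the module $Q$ is a Harish-Chandra module. It is dense in $E/E_1$ and has finite-dimensional isotypic components, so it is the full space of $K'$-finite vectors of $E/E_1$. Thus $E/E_1=Q^\infty$. As $T$ factors through $Q$, Fact~\ref{fact:CW} provides the extension.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
The projection onto $Z$-invariants is continuous, so we may work with $Z$-invariants throughout.

\smallskip
\textbf{Step 1: $\calV=I(s)$.} Let $E=I^\infty(s)^Z$, $V=P(s)$ and $T\in\Hom(V,\calW)$. For $b\geq k$ let $E_b\subseteq E$ be the subspace of functions whose derivatives of order less than $2b$ vanish on $S'$. It is closed and $G'$-invariant, and $V\cap E_b=u^bP$. By \eqref{eq:ses}, $V/u^bP$ is a Harish-Chandra module, and by Lemma~\ref{lem:key} the submodule $u^bP$ is generated by $u^b$. By Lemma~\ref{lem:ext} it therefore suffices to find, for one $b\geq k$, a continuous $G'$-map $R$ from $E_b$ to a globalization of $\calW$ with $R(u^b)=T(u^b)$.

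If $\calW^{K'}=0$, take $R=0$. Otherwise $\calW^{K'}=\CC w$. Let $B$ be the Hilbert globalization of $\calW$ obtained as a subquotient of $L^2(S')$, and let $\xi=(1,0,\ldots,0,1)\in\Xi$. For $g\in G'$ the first coordinate of $g\xi$ is the matrix entry $g_{00}$, with $|g_{00}|\geq1$, and the last coordinate is $1$. Hence
$$ u^b(g\xi)=|g_{00}|^{-ds-2b},\qquad |f(g\xi)|\leq C_b\,\|f\|_{C^{2b}(S)}\,|g_{00}|^{-d\operatorname{Re}s-2b}\quad(f\in E_b). $$
The norm $\|gw\|_B$ is bounded by a constant times a fixed power of $|g_{00}|$, and sufficiently negative powers of $|g_{00}|$ are integrable over $G'$. So there is $b_0\geq k$ such that for all $b\geq b_0$
$$ R_bf=\int_{G'}f(g\xi)\,gw\,dg $$
converges absolutely and defines a continuous $G'$-map $E_b\to B$.

Define $\varphi$ by $\varphi(g)w=\int_{K'}k'gw\,dk'$. Then $R_b(u^b)=c_bw$ with
$$ c_b=\int_{G'}|g_{00}|^{-ds-2b}\,\varphi(g)\,dg. $$
The function $\varphi$ is continuous and $K'$-bi-invariant, hence a function of $|g_{00}|^{-2}\in(0,1]$, and $\varphi(e)=1$. So $c_{b_0},c_{b_0+1},\ldots$ are the moments of a non-zero finite complex measure on $[0,1]$. By the Weierstrass approximation theorem some $c_b$ is non-zero. Since $T(u^b)\in\CC w$, a multiple of this $R_b$ is the required map $R$.

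\smallskip
\textbf{Step 2: subquotients.} If the theorem holds for a module $\calV$, it holds for its quotients, because a continuous extension that vanishes on a submodule vanishes on its closure. By Step~1 the theorem therefore holds for $\calT(i)$, and it remains to treat proper non-zero submodules $\calV\subseteq I(s)$. We use Fact~\ref{fact:CS} and apply Lemma~\ref{lem:ext} to $V=\calV^Z$ and $E=(\calV^\infty)^Z$.

If $s=-i$, then $\calT(i)$ is not a composition factor of $\calV$. By \eqref{eq:branch}, $V$ is a Harish-Chandra module for $G'$, and we take $E_0=0$.

If $s=2\rho/d+i$, then $\calT(i)\subseteq\calV$, and $(\calV/\calT(i))^Z$ is a Harish-Chandra module for $G'$ by \eqref{eq:branch}. We take $E_0=(\calT(i)^\infty)^Z$ and let $R$ be the continuous extension of $T|_{\calT(i)}$.
\end{proof}

Consequently Theorems~\ref{thm:A}, \ref{thm:B} and \ref{thm:C} also hold for continuous operators between the smooth representations. This recovers the multiplicity theorems of \cite{KS15}, and those of \cite{FW20} for the pair $(\upU(1,n),\upU(1,n-1))$.

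\end{document}
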